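\documentclass[a4paper]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\qed{{$\Box$}\medskip}
\def\demo#1{\noindent \emph{#1.}}
\def\altem{\slshape}

\def\R{{\mathbf R}}
\def\Om{\Omega}
\def\dO{{\partial\Omega}}
\def\V{{\mathcal V}}
\def\E{{\mathcal E}}
\def\n#1{{\Vert #1 \Vert}}
\def\m#1{{\vert #1 \vert}}
\def\ip#1#2{{(\,#1\mid #2\,)}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Solids of revolution and the Faber--Krahn problem\\ for the Stokes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the problem of minimising the first Dirichlet eigenvalue of the Stokes operator among three-dimensional
domains of given volume. Our principal result is that no smooth solid of revolution with connected boundary is a
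minimiser, or even a stationary point. In particular the optimal shape is not a smooth torus of revolution, whatever
the cross-section. We also give an explicit volume-preserving deformation that lowers the first toroidal eigenvalue of
every bounded open set of revolution lying away from its axis.
\end{abstract}

\section{Introduction}

By the theorem of Faber and Krahn, the ball has the least first Dirichlet eigenvalue of the Laplacian among sets of a
given volume. Much less is known when the Laplacian is replaced by the Stokes operator, whose first eigenvalue is the
slowest rate at which a creeping motion of a viscous incompressible fluid in a container can die away. A basic
difficulty is that rearrangement destroys incompressibility. The best constant in the corresponding inequality occurs
in the work of V.V.~Yurinsky on random domains~\cite{Y}, where its value and the description of the nearly optimal
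shapes are recorded as open problems.

The closest earlier work is that of A.~Henrot, I.~Mazari-Fouquer and Y.~Privat \cite{HMP}. They prove that a minimiser
exists among quasi-open sets and that, in dimension three, the ball is not one. They also derive a first order
optimality condition, which produces a nowhere vanishing tangent field on the boundary of a smooth minimiser. Such a
boundary must therefore be toroidal, and they are led to ask whether the optimal domain is some particular torus.

The natural candidates are the tori of revolution. Their cross-section can be any smooth simply connected plane domain
lying away from the axis, and one might expect that a suitable choice would satisfy the optimality condition. In this
paper we show that no choice does. Every smooth solid of revolution with connected boundary can be improved, to first
order, by a smooth deformation. We make no assumption on the shape of the cross-section, nor on the symmetry or the
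multiplicity of the eigenfields.

The proof has two parts. We first decompose the lowest eigenspace of a stationary domain under the symmetry group, and
use the curl, which commutes with the Laplacian, to eliminate every component except the one that circulates around the
axis. The eigenvalue of this component is that of a scalar operator on the cross-section. We then show that moving the
cross-section towards the axis, in a volume-preserving way, always lowers this eigenvalue. There are two competing
effects here, and the constant $1/4$ in Hardy's inequality is exactly what is needed to decide between them.

We should say plainly what we do not prove. We answer the question of~\cite{HMP} only for tori of revolution. It
remains open whether a smooth torus with a finite symmetry group can be optimal. We do not treat smooth domains with
cavities, and we do not identify the minimiser.

Similar questions have been studied for the curl operator. J.~Cantarella, D.~DeTurck, H.~Gluck and M.~Teytel~\cite{CDGT}
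found that a smooth domain of maximal helicity must be bounded by tori, and conjectured that the optimal shape is a
singular one in which the hole has closed up. The idea of improving a torus by shrinking its hole is theirs. A.~Enciso
and D.~Peralta-Salas~\cite{EP} excluded smooth axisymmetric optimal domains for the first curl eigenvalue under a
technical hypothesis on the cross-section; see also~\cite{Ge}. The boundary conditions in these problems are different
from ours, and we use none of their results.

The paper is organised as follows. Section~\ref{sec:stat} fixes the terminology and proves the first order condition
(Theorem~\ref{thm:stress}), and Section~\ref{sec:curl} deduces from it that the first eigenvalue is simple
(Theorem~\ref{thm:simple}). The first order condition, and the observation that it restricts the multiplicity, come
from~\cite{HMP}. We include proofs because we need both for domains that are merely stationary. In
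Section~\ref{sec:rev} we determine the first eigenfield of a stationary solid of revolution
(Theorem~\ref{thm:toroidal}). Section~\ref{sec:hole} contains the deformation (Theorem~\ref{thm:hole}) and our main
result (Theorem~\ref{thm:main}).

\section{Stationary domains}\label{sec:stat}

All functions and vector fields in this paper are real. We write $\ip uv$ and $\n u$ for the inner product and norm
in $L^2$, and $\m\Om$ for the volume of a set~$\Om$.

Let $\Om$ be a bounded open subset of $\R^3$, and let $\V(\Om)$ be the space of divergence-free fields in
$H^1_0(\Om;\R^3)$. The {\em first Stokes eigenvalue} of $\Om$ is
\[ \lambda(\Om)=\min\{\,\n{\nabla u}^2 \mid u\in\V(\Om),\ \n u=1\,\}. \]
The fields $u\in\V(\Om)$ for which $\n{\nabla u}^2=\lambda(\Om)\n u^2$ form a non-zero finite-dimensional space
$\E(\Om)$. We call its elements the {\em first eigenfields}. Recall that $\n{\nabla u}=\n{\curl u}$, for all
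$u\in\V(\Om)$. The Faber--Krahn problem is to minimise the scale-invariant quantity
\[ F(\Om)=\m\Om^{2/3}\,\lambda(\Om). \]

By a {\em regular domain} we mean a bounded connected open set whose boundary is of class $C^{2,\alpha}$, for some
$\alpha\in(0,1)$. A {\em regular solid} is a regular domain whose boundary is connected.

\medskip
{\altem In the rest of this section and in the next, $\Om$ is a regular domain with outward unit normal $\nu$, and
$\lambda=\lambda(\Om)$.}
\medskip

We need the following standard consequence of the $L^q$ and Schauder estimates for the Stokes
system~\cite[Chapter~IV]{Ga}. If $u\in\E(\Om)$, then $u\in C^2(\overline\Om)$, and there is a function
$p\in C^1(\overline\Om)$ such that
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla p=\lambda u,\qquad \dv u=0 \quad\mbox{in }\Om,\qquad u=0\quad\mbox{on }\dO.
\end{equation}
Both $u$ and $p$ are smooth in $\Om$. We call the field $\tau_u=\partial_\nu u$ on $\dO$ the {\em wall stress} of $u$.

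\begin{lem}\label{lem:wall}
Let $u\in\E(\Om)$.
\begin{enumerate}
\item On $\dO$ we have $\tau_u\cdot\nu=0$ and $\curl u=\nu\times\tau_u$;
\item If $v\in C^1(\overline\Om;\R^3)$ is divergence-free and tangent to $\dO$, then
\[ \ip{\nabla u}{\nabla v}-\lambda\ip uv=\int_\dO\tau_u\cdot v. \]
\end{enumerate}
\end{lem}

\demo{Proof} Since $u$ vanishes on $\dO$, we have $\partial_ju=\nu_j\tau_u$ there. Condition~1 follows on computing the
divergence and the curl. For Condition~2, multiply Equation~(\ref{eq:stokes}) by $v$ and integrate by parts. The
pressure contributes $-\int_\dO p\,v\cdot\nu$, which is zero. \qed

If $X$ is a smooth compactly supported vector field on $\R^3$ with flow $\Phi_t$, we set $\Om_t=\Phi_t(\Om)$. We say
that $\Om$ is {\em stationary} if, for every such $X$,
\[ \liminf_{t\downarrow0}\,\frac{F(\Om_t)-F(\Om)}t\ge0. \]
This definition does not require $t\mapsto\lambda(\Om_t)$ to be differentiable. A regular domain that minimises $F$ is
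stationary, and so is one that minimises $F$ only among its small smooth deformations.

\begin{thm}\label{thm:stress}
Suppose that $\Om$ is stationary, and set $\kappa=2\lambda/(3\m\Om)$. Then, for all $u,v\in\E(\Om)$,
\[ \tau_u\cdot\tau_v=\kappa\,\ip uv \]
at every point of $\dO$.
\end{thm}

\demo{Proof} By polarisation we may suppose that $u=v$ and $\n u=1$. Given $X$, define a field $u_t$ on
$\overline{\Om_t}$ by
\[ u_t\circ\Phi_t=(\det D\Phi_t)^{-1}\,D\Phi_t\,u. \]
This transformation preserves divergence-free fields, so that $u_t\in\V(\Om_t)$. The map $(t,x)\mapsto u_t(x)$ is of
class $C^2$ up to the boundary, and its $t$-derivative at $t=0$ is
\[ \dot u=(u\cdot\nabla)X-(X\cdot\nabla)u-(\dv X)u=\curl(X\times u). \]
Hence, $\dot u$ is divergence-free and of class $C^1$ on $\overline\Om$. On $\dO$ it equals $-(X\cdot\nu)\tau_u$, which
is tangent.

Set $N(t)=\int_{\Om_t}(\m{\nabla u_t}^2-\lambda\m{u_t}^2)$. Then $N(0)=0$. The integrand at $t=0$ equals
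$\m{\tau_u}^2$ on $\dO$, so the transport formula and Lemma~\ref{lem:wall} give
\[ N'(0)=\int_\dO\m{\tau_u}^2\,X\cdot\nu+2\int_\dO\tau_u\cdot\dot u=-\int_\dO\m{\tau_u}^2\,X\cdot\nu. \]
Now $\lambda(\Om_t)\le\lambda+N(t)/\n{u_t}^2$ and $\m{\Om_t}=\m\Om+t\int_\dO X\cdot\nu+o(t)$. Therefore,
\[ F(\Om_t)\le F(\Om)+t\,\m\Om^{2/3}\int_\dO(\kappa-\m{\tau_u}^2)\,X\cdot\nu+o(t). \]
Stationarity, applied to $X$ and to $-X$, shows that the last integral is zero. Since $X$ is arbitrary,
$\m{\tau_u}^2=\kappa$ on $\dO$. \qed

\section{The curl and the multiplicity}\label{sec:curl}

The tangent planes of $\dO$ have dimension two, so Theorem~\ref{thm:stress} shows at once that $\dim\E(\Om)\le2$ when
$\Om$ is stationary. To exclude equality we use the fact that taking the curl removes the pressure from
Equation~(\ref{eq:stokes}). The following lemma does not need stationarity.

\begin{lem}\label{lem:curl}
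If $u,v\in\E(\Om)$, then $\displaystyle\int_\dO(\nu\times\tau_u)\cdot\tau_v=0$.
\end{lem}

\demo{Proof} Set $\omega=\curl u$. This field is divergence-free, it belongs to $C^1(\overline\Om)$, and it satisfies
$-\Delta\omega=\lambda\omega$ in $\Om$. Hence, $\ip{\nabla w}{\nabla\omega}=\lambda\ip w\omega$, for every smooth field
$w$ with compact support in $\Om$. By density the same holds for $w=v$. On the other hand, $\omega=\nu\times\tau_u$ is
tangent to $\dO$, and Condition~2 of Lemma~\ref{lem:wall}, applied to the eigenfield $v$, gives
\[ \int_\dO\tau_v\cdot\omega=\ip{\nabla v}{\nabla\omega}-\lambda\ip v\omega=0, \]
as required. \qed

\begin{thm}\label{thm:simple}
If $\Om$ is a stationary regular solid, then $\dim\E(\Om)=1$.
\end{thm}

\demo{Proof} Suppose that $u$ and $v$ are orthonormal elements of $\E(\Om)$. By Theorem~\ref{thm:stress}, the tangent
fields $\tau_u$ and $\tau_v$ are everywhere orthogonal and of length $\sqrt\kappa$. The continuous function
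$(\nu\times\tau_u)\cdot\tau_v$ therefore takes only the values $\kappa$ and $-\kappa$. Since $\dO$ is connected, it is a
non-zero constant. This contradicts Lemma~\ref{lem:curl}. \qed

\section{The first eigenfield of a solid of revolution}\label{sec:rev}

{\altem From now on we use cylindrical coordinates $(r,\phi,z)$, with unit vectors $e_r$, $e_\phi$, $e_z$. A set of
revolution is a set invariant under all rotations about the $z$-axis.}
\medskip

Suppose that $\Om$ is a bounded open set of revolution whose closure does not meet the axis. Its {\em section} is the
set $D$ of pairs $(r,z)$ for which the point with coordinates $(r,0,z)$ lies in $\Om$. A field on $\Om$ is
{\em toroidal} if it is of the form $w(r,z)\,e_\phi$, and {\em poloidal} if it is of the form
$u_r(r,z)\,e_r+u_z(r,z)\,e_z$. Toroidal fields are automatically divergence-free, so that $we_\phi\in\V(\Om)$ whenever
$w\in H^1_0(D)$. We define the {\em first toroidal eigenvalue} of $\Om$ by
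\[ \mu(\Om)=\min\{\,\n{\nabla(we_\phi)}^2\mid w\in H^1_0(D),\ \n{we_\phi}=1\,\}. \]
Clearly, $\lambda(\Om)\le\mu(\Om)$.

The next lemma is an axisymmetric version of the argument by which L.E.~Payne compared the buckling and membrane
eigenvalues of a plane domain~\cite{P}.

\begin{lem}\label{lem:poloidal}
Let $\Om$ be a regular solid of revolution whose closure does not meet the axis. If $\E(\Om)$ contains a non-zero
poloidal field, then it also contains a non-zero toroidal field.
\end{lem}

\demo{Proof} The boundary $\dO$ is diffeomorphic to the product of $\partial D$ and a circle. Hence, $\partial D$ is a
single simple closed curve, and $D$ is simply connected.

Let $u=u_re_r+u_ze_z$ be a non-zero first eigenfield. The equation $\dv u=0$ reads
$\partial_r(ru_r)+\partial_z(ru_z)=0$, so there is a function $\psi\in C^2(\overline D)$ with
\[ \partial_r\psi=ru_z,\qquad\partial_z\psi=-ru_r. \]
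Its gradient vanishes on the connected curve $\partial D$. Subtracting a constant, we may therefore suppose that
$\psi=0$ there. Then $A=r^{-1}\psi\,e_\phi$ is a toroidal element of $\V(\Om)$ and $\curl A=u$. In particular $A\ne0$.

Write $\lambda=\lambda(\Om)$. The definition of $\lambda$ gives $\sqrt\lambda\,\n A\le\n{\curl A}=\n u$. On the other
hand, integrating by parts,
\[ \n u^2=\ip{\curl A}u=\ip A{\curl u}\le\n A\,\n{\curl u}=\sqrt\lambda\,\n A\,\n u. \]
Thus, $\n{\nabla A}=\n{\curl A}=\sqrt\lambda\,\n A$, and so $A\in\E(\Om)$. \qed

\begin{thm}\label{thm:toroidal}
Let $\Om$ be a stationary regular solid of revolution. Then
\begin{enumerate}
\item The closure of $\Om$ does not meet the axis;
\item The space $\E(\Om)$ is spanned by a toroidal field, and $\lambda(\Om)=\mu(\Om)$.
\end{enumerate}
\end{thm}

\demo{Proof} By Theorem~\ref{thm:simple}, $\E(\Om)$ is spanned by a single unit vector $u$. If $R$ is an orthogonal
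transformation that preserves $\Om$, then $x\mapsto R\,u(R^{-1}x)$ is again a first eigenfield of norm one, and is
therefore equal to $u$ or to $-u$. The sign depends continuously on $R$. Since the rotations about the axis form a
connected group, $u$ is invariant under all of them.

Suppose that the axis meets $\overline\Om$. Since $\Om$ is bounded, the axis then contains a point $x$ of $\dO$. The
vectors $\nu(x)$ and $\tau_u(x)$ are both fixed by the rotations, so both are parallel to the axis. They are also
orthogonal, by Lemma~\ref{lem:wall}. Hence, $\tau_u(x)=0$, contrary to Theorem~\ref{thm:stress}. This proves
Condition~1.

We can now write $u$ as the sum of a poloidal and a toroidal field. The reflection $\phi\mapsto-\phi$ preserves every
set of revolution. It fixes the poloidal part of $u$ and changes the sign of the toroidal part. Since it maps $u$ to
$\pm u$, one of the two parts is zero. If $u$ were poloidal, Lemma~\ref{lem:poloidal} would give $\dim\E(\Om)\ge2$.
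Therefore $u=we_\phi$, where $w\in C^2(\overline D)$ vanishes on $\partial D$. It follows that
$\mu(\Om)\le\lambda(\Om)$, and Condition~2 holds. \qed

\section{Closing the hole}\label{sec:hole}

It is convenient to replace $r$ by the variable $\rho=r^2/2$, in terms of which the volume element is
$d\rho\,d\phi\,dz$. From now on we regard the section $D$ as a subset of the $(\rho,z)$-plane. For a toroidal field we
have $\m{\nabla(we_\phi)}^2=(\partial_rw)^2+(\partial_zw)^2+w^2/r^2$. Since $\partial_r=r\,\partial_\rho$, it follows
that
\begin{equation}\label{eq:mu}
\mu(\Om)=\min\int_D\Bigl(2\rho\,(\partial_\rho w)^2+(\partial_zw)^2+\frac{w^2}{2\rho}\Bigr)\,d\rho\,dz,
\end{equation}
where the minimum is over all $w\in H^1_0(D)$ for which $\int_Dw^2\,d\rho\,dz=1$.

For $s\ge0$, let $T_s$ be the volume-preserving map defined on the region $\rho>s$ by
\[ T_s(\rho,\phi,z)=(\rho-s,\phi,z). \]
It is the flow of the vector field $-e_r/r$. Moving the section by $T_s$ decreases the first term in
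Equation~(\ref{eq:mu}) and increases the last. To compare the two we use the following classical form of Hardy's
inequality.

\begin{lem}\label{lem:hardy}
Let $0<x_0<x_1$ and set $L=\log(x_1/x_0)$. If $w\in H^1_0(x_0,x_1)$, then
\[ \int_{x_0}^{x_1}w'(x)^2\,dx\ge\Bigl(\frac14+\frac{\pi^2}{L^2}\Bigr)\int_{x_0}^{x_1}\frac{w(x)^2}{x^2}\,dx. \]
\end{lem}

\demo{Proof} Write $w(x)=\sqrt x\,g(\log x)$, so that $g$ vanishes at the ends of an interval of length $L$. The
left-hand side equals $\int(g'+g/2)^2=\int g'^2+\frac14\int g^2$, and the integral on the right equals $\int g^2$.
Finally, $\int g'^2\ge(\pi/L)^2\int g^2$, by Wirtinger's inequality. \qed

No regularity of the boundary is needed in the next result.

\begin{thm}\label{thm:hole}
Let $0<a<b$, and let $\Om$ be a non-empty bounded open set of revolution contained in the region $a<\rho<b$. For
$0\le t<a$, set
\[ c(t)=2\pi^2\Bigl((b-t)\,\log\frac{b-t}{a-t}\Bigr)^{-2}. \]
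Then, for $0\le s<a$, we have $\m{T_s\Om}=\m\Om$ and
\[ \mu(T_s\Om)\le\mu(\Om)-\int_0^sc(t)\,dt. \]
\end{thm}

\demo{Proof} Let $w$ attain the minimum in Equation~(\ref{eq:mu}), and extend it by zero outside $D$. The translate
$(\rho,z)\mapsto w(\rho+t,z)$ is admissible in the same problem for $T_t\Om$. Hence, $\mu(T_t\Om)\le E(t)$, where
\[ E(t)=\int_D\Bigl(2(\rho-t)(\partial_\rho w)^2+(\partial_zw)^2+\frac{w^2}{2(\rho-t)}\Bigr)\,d\rho\,dz. \]
The function $E$ is smooth on $[0,a)$, and $E(0)=\mu(\Om)$. Differentiating, we get
\[ E'(t)=-2\int_D\Bigl((\partial_\rho w)^2-\frac14\,\frac{w^2}{(\rho-t)^2}\Bigr)\,d\rho\,dz. \]
For almost every $z$, the function $w(\cdot,z)$ belongs to $H^1_0(a,b)$. We apply Lemma~\ref{lem:hardy} to it in the
variable $x=\rho-t$, with $L=\log((b-t)/(a-t))$, and integrate over $z$. This gives
\[ E'(t)\le-\frac{2\pi^2}{L^2}\int_D\frac{w^2}{(\rho-t)^2}\,d\rho\,dz\le-\frac{2\pi^2}{L^2(b-t)^2}=-c(t). \]
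The result follows on integrating from $0$ to $s$. \qed

\begin{cor}\label{cor:axis}
Let $\Om$ be a bounded open set of revolution whose closure does not meet the axis. If $\lambda(\Om)=\mu(\Om)$, then
there is a constant $C>0$ such that
\[ F(T_s\Om)\le F(\Om)-Cs, \]
for all sufficiently small $s>0$.
\end{cor}

\demo{Proof} Choose $a$ and $b$ as in the theorem. Since $c$ is continuous and positive, we have, for small $s$,
\[ \lambda(T_s\Om)\le\mu(T_s\Om)\le\mu(\Om)-\tfrac12c(0)s=\lambda(\Om)-\tfrac12c(0)s. \]
The volume is unchanged, so we may take $C=\frac12c(0)\m\Om^{2/3}$. \qed

We can now prove our main result.

\begin{thm}\label{thm:main}
No regular solid of revolution is stationary. That is, if $\Om$ is a bounded domain of revolution in $\R^3$ with
connected boundary of class $C^{2,\alpha}$, then there is a smooth compactly supported vector field $X$ for which
\[ \liminf_{t\downarrow0}\,\frac{F(\Om_t)-F(\Om)}t<0. \]
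In particular, no $C^{2,\alpha}$ torus of revolution is a minimiser, or a local minimiser, of the first Stokes
eigenvalue among domains of the same volume.
\end{thm}

\demo{Proof} Suppose that $\Om$ is stationary. By Theorem~\ref{thm:toroidal}, $\overline\Om$ does not meet the axis and
$\lambda(\Om)=\mu(\Om)$. Choose a smooth compactly supported field $X$ that equals $-e_r/r$ on a neighbourhood of
$\overline\Om$. Then $\Om_t=T_t\Om$, for small $t>0$, and Corollary~\ref{cor:axis} gives $F(\Om_t)\le F(\Om)-Ct$. This
contradicts stationarity.

For the last statement, rescale $\Om_t$ so that it has the volume of $\Om$. This does not alter $F(\Om_t)$, and the
rescaled domains still converge to $\Om$ in the $C^{2,\alpha}$ sense. \qed

\begin{cor}
Suppose that a regular solid $\Om$ is stationary, as it is if it minimises the first Stokes eigenvalue among domains of
its volume. Then only finitely many Euclidean isometries preserve $\Om$.
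\end{cor}

\demo{Proof} These isometries fix the centroid of $\Om$, and so form a closed subgroup of $O(3)$. If this subgroup is
infinite, it has positive dimension, and therefore contains all the rotations about some axis. Then $\Om$ is a solid of
revolution, which Theorem~\ref{thm:main} excludes. \qed

Thus, if the optimal set of~\cite{HMP} is a bounded domain with connected boundary, it must either fail to be of class
$C^{2,\alpha}$ or break the rotational symmetry of the problem. Theorem~\ref{thm:hole} points towards the first
alternative, with the hole closed up as in the conjecture of~\cite{CDGT}, but we have no proof of this.

\end{document}
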